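\documentclass[orivec]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\buchi}{B\"uchi}

\title{Divide-and-Conquer Complementation of B\"uchi Automata in Size $2^{O(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Complementing a nondeterministic \buchi{} automaton (NBA) with $n$ states takes $2^{\Theta(n\log n)}$ states in the worst case.
Divide-and-conquer constructions try to avoid this cost by describing the complement as an intersection of smaller automata, one per strongly connected component, but they gain nothing when the input is strongly connected.
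We show that a different division removes the logarithmic factor for \emph{every} input.
The complement of an $n$-state NBA is the intersection of at most $4^{n-1}$ semi-deterministic \buchi{} automata with at most $4n^2 8^n$ states each.
The total size $2^{O(n)}$ is optimal, since a component with $2^{n-1}$ states can be unavoidable.
We divide the accepted words, instead of the states, according to a short list of numbers that describes the tail of the run DAG.
A form of inductive counting then refutes a wrong list while storing only five sets of states.
Components with $2^{O(n)}$ states, up to a polynomial in the number of colors, also suffice for Emerson-Lei automata, whose ordinary complementation is doubly exponential.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Nondeterministic \buchi{} automata (NBAs)~\cite{Buchi} are the standard acceptors of $\omega$-regular languages.
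Their complementation underlies the decision procedure for monadic second-order logic and the usual tests for language inclusion.
For automata on finite words the subset construction gives a complement with $2^n$ states.
For NBAs more is needed, and finding out how much more took several decades.

Sistla, Vardi and Wolper~\cite{SVW} obtained $2^{O(n^2)}$ states and Safra~\cite{Safra} obtained $2^{O(n\log n)}$, which matches Michel's lower bound of $n!$~\cite{Michel}.
Work on level rankings~\cite{KV,FKV} led to a lower bound by Yan~\cite{Yan} and a construction by Schewe~\cite{Schewe} that agree up to a polynomial factor, at roughly $(0.76n)^n$.
So no single automaton for the complement can avoid the factor $\log n$ in the exponent.

One can still ask for \emph{several} automata.
Li, Turrini, Feng, Vardi and Zhang~\cite{LTFVZ} determinize the strongly connected components (SCCs) of an NBA separately.
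They also propose to describe the complement as an intersection of partial complements, one for each SCC, and this was carried out in~\cite{HLLST}.
The partial complements of inherently weak and of deterministic SCCs have size $2^{O(n)}$.
A general SCC, however, is handed to one of the classical constructions, at a cost of $2^{O(n\log n)}$.
This leaves open whether the logarithmic factor is inherent in divide-and-conquer complementation, or only in the division by SCCs.

In this paper we show that it is not inherent.
Starting from the set of reachable states, we repeatedly keep only what is reached through accepting transitions.
A word is accepted exactly when this process stops at a nonempty set.
The process has fewer than $n$ steps, and we record two numbers per step: the upper limit of the size of a growing set, and the lower limit of the size of a shrinking one.
We call the resulting list a \emph{certificate}.
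An automaton that knows the certificate can perform the steps one after the other and forget the earlier ones, because the numbers tell it when a step is complete.
If the certificate is wrong, the automaton can recompute everything up to the first wrong number and exhibit the error there.
We build one such automaton for each certificate.

\paragraph*{\bf Contributions.}
First, we prove that the complement of every $n$-state NBA is an intersection of semi-deterministic \buchi{} automata of total size at most $n^2\,32^n$ (cf.\ Theorem~\ref{thm:main}).
We know of no earlier bound of the form $2^{O(n)}$.
Second, we prove that this is optimal up to the base of the exponent, whatever the number of components and their acceptance conditions (cf.\ Theorem~\ref{thm:lower}).
Third, we extend the construction to Emerson-Lei automata (cf.\ Corollary~\ref{cor:el}).
Finally, we obtain deterministic \buchi{} automata of total size $2^{O(n)}$ that together recognize the language itself, provided that they are started late enough (cf.\ Corollary~\ref{cor:late}).
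These results concern succinctness; we do not claim a faster inclusion test.

The body of the paper explains the ideas, and Appendix~\ref{app:proofs} contains the full proofs.

\section{Preliminaries}
\label{sec:prelim}

We fix a finite alphabet $\Sigma$ and write $w[t]$ for the letter of $w\in\Sigma^\omega$ at position $t\ge 0$.
Acceptance is placed on transitions, and automata need not be complete.

\begin{definition}
A \emph{nondeterministic Emerson-Lei automaton} (NELA) $\A=(Q,\iota,\delta,\Gamma,\mathsf{p},\Acc)$ has a finite set $Q$ of states, an initial state $\iota$, transitions $\delta\subseteq Q\times\Sigma\times Q$, a finite set $\Gamma$ of colors, and a coloring $\mathsf{p}\colon\delta\to2^\Gamma$.
The formula $\Acc$ is a positive Boolean combination of atoms $\Inf(c)$ and $\Fin(c)$ with $c\in\Gamma$.
\end{definition}

A \emph{run} over $w$ is an infinite path from $\iota$ labelled by $w$.
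It is \emph{accepting} if $\Acc$ holds when $\Inf(c)$ is read as ``color $c$ occurs infinitely often'' and $\Fin(c)$ as its negation.
The language $\Lang(\A)$ consists of the words with an accepting run.
The \emph{size} of $\A$ is $|Q|$.
For $P\subseteq Q$, let $\delta(P,a)$ be the set of $a$-successors of states in $P$, and let $\delta_c(P,a)$ be the set of those reached by a transition that carries color $c$.

\begin{definition}
A NELA is
\begin{itemize}
\item a \emph{generalized \buchi{} automaton} (NGBA) if $\Gamma=\{1,\dots,k\}$ with $k\ge1$ and $\Acc=\Inf(1)\wedge\dots\wedge\Inf(k)$;
\item an \emph{NBA} if moreover $k=1$, in which case the colored transitions are called \emph{accepting};
\item a \emph{semi-deterministic \buchi{} automaton} (SDBA) if it is an NBA in which every state reachable from the source of an accepting transition has at most one successor per letter.
\end{itemize}
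\end{definition}

\begin{definition}
A \emph{modular complement} of $\A$ is a finite family $\C_1,\dots,\C_m$ of NELAs, called its \emph{components}, such that
\[
\Lang(\C_1)\cap\dots\cap\Lang(\C_m)=\Sigma^\omega\setminus\Lang(\A).
\]
Its \emph{total size} is the sum of the sizes of the components.
\end{definition}

The components do not communicate, so their nondeterministic choices are unrelated.
In particular, one cannot get a modular complement simply by letting each component guess and check one part of a level ranking: the parts need not come from the same ranking.
We will use objects that are determined by the word, together with a way to recompute them.

\section{Certificates for Run DAGs}
\label{sec:certificates}

Throughout this section $\A$ is an NGBA with $n$ states and $k$ colors, and $w\in\Sigma^\omega$.
Let $S_0=\{\iota\}$ and $S_{t+1}=\delta(S_t,w[t])$.
The \emph{run DAG}~\cite{KV} has a copy of $S_t$ as its level $t$, and its edges are the transitions on $w[t]$ from level $t$ to level $t+1$.
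We first define an operation on parts of this DAG, then the certificates that describe its iteration, and then a procedure that replays a certificate.

\subsection{Contraction of Cones}

The \emph{cone generated} by $P\subseteq S_s$ at level $s$ is the sequence $X=(X_t)_{t\ge s}$ with $X_s=P$ and $X_{t+1}=\delta(X_t,w[t])$.
For example, $S=(S_t)_{t\ge0}$ is a cone.
An inclusion between two cones that holds at one level holds at all later levels.
Two cones are \emph{equivalent}, written $X\approx Y$, if they agree at some level, and hence from there on.
A cone is \emph{alive} if none of its sets is empty.
We put
\[
\lo(X)=\liminf_{t\to\infty}|X_t|,\qquad \hi(X)=\limsup_{t\to\infty}|X_t| .
\]
As sizes are integers between $0$ and $n$, both values are attained infinitely often, and from some level on the sizes lie between them.
This gives the following way of recognizing a cone by counting.

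\begin{proposition}
\label{prop:count}
If $X,Y$ are cones with $Y_t\subseteq X_t$ at some level and $\lo(X)=\lo(Y)$, then $X\approx Y$.
\end{proposition}

Indeed, at a late level $u$ with $|X_u|=\lo(X)$ we have $Y_u\subseteq X_u$ and $|Y_u|\ge|X_u|$.

Fix a cone $X$ and a color $c$.
For every level $s$ at which $X$ is defined, let
\[
Z^s_s=\emptyset,\qquad Z^s_{t+1}=\delta(Z^s_t,w[t])\cup\delta_c(X_t,w[t])\quad(t\ge s).
\]
Thus $Z^s_t$ holds the states of $X_t$ that are reached from $X_s$ by a path that sees color $c$.
In particular
\begin{equation}
\label{eq:mono}
Z^{s'}_t\subseteq Z^s_t\subseteq X_t\qquad\text{whenever } s\le s'\le t .
\end{equation}
We call $X$ \emph{$c$-covered} if for every $s$ there is $t>s$ with $Z^s_t=X_t$.
By~\eqref{eq:mono} it is enough to test arbitrarily large $s$, so equivalent cones are $c$-covered together.

The sequence $Z^s$ need not be a cone, since it keeps receiving states from $X$.
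To forget $X$, we must stop this supply at a suitable moment.
The next lemma says that the size of $Z^s_t$ reveals such a moment.

\begin{lemma}
\label{lem:contract}
For every cone $X$ and color $c$ there are a number $z$, a cone $Y$ and a level $T$ such that, for all $s\ge T$:
\begin{enumerate}
\item[(1)] $|Z^s_t|\le z$ for all $t\ge s$, with equality for infinitely many $t$;
\item[(2)] if $|Z^s_t|=z$, then the cone $W$ generated by $Z^s_t$ at level $t$ satisfies $W\approx Y$, and for all $u\ge t$ we have $Y_u\subseteq W_u$ and $|Y_u|\ge\lo(Y)$.
\end{enumerate}
\end{lemma}

The proof uses two monotone sequences of integers.
Starting $Z$ later can only decrease its upper limit, and stopping the supply later can only increase the lower limit of the generated cone.
Both sequences become constant; see Appendix~\ref{app:contract}.

Since $Z^s$ depends only on $X_s$, items (1) and (2) determine $z$ and the equivalence class of $Y$ from $c$ and the class of $X$.
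We write $z_c(X)=z$ and $\Phi_c(X)=Y$, and call $\Phi_c(X)$ the \emph{contraction} of $X$.

\begin{lemma}
\label{lem:props}
Let $X$ be a cone, $c$ a color and $Y=\Phi_c(X)$.
\begin{enumerate}
\item[(1)] $Y_t\subseteq X_t$ for all large $t$, and $\hi(Y)\le z_c(X)$.
\item[(2)] If $X$ is not $c$-covered, then $z_c(X)<\hi(X)$ and $\lo(Y)<\lo(X)$.
\item[(3)] An accepting run that eventually stays in $X$ eventually stays in $Y$.
\item[(4)] If $X$ is alive and covered for every color, then $w\in\Lang(\A)$.
\end{enumerate}
\end{lemma}

As an example, consider the NBA over $\{a,b\}$ with states $q_0,\dots,q_3$ and initial state $q_0$.
On both letters, $q_0$, $q_1$ and $q_2$ have self-loops, and there are accepting transitions $q_0\to q_1$, $q_1\to q_2$ and $q_1\to q_3$.
The only accepting loop is the $a$-loop of $q_2$, and $q_3$ has no successors.
For every word and all $t\ge2$, the set $S_t$ contains all four states.
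The first contraction has $z=3$ and yields the cone with the sets $\{q_1,q_2,q_3\}$.
In the second contraction $Z$ becomes $\{q_2,q_3\}$, so $z=2$, and the cone generated by this set shrinks to $\{q_2\}$.
This last cone is covered exactly when the word has infinitely many $a$'s.

\subsection{Certificates and Their Claims}

\begin{definition}
A \emph{certificate} is a list $\gamma=(c_1,z_1,y_1)\cdots(c_d,z_d,y_d)$ with $d\ge0$, where the $c_i$ are colors and
\[
n>z_1>\dots>z_d\ge1,\qquad n>y_1>\dots>y_d\ge1 .
\]
\end{definition}

The colors of $\gamma$ determine the cones $X^0=S$ and $X^i=\Phi_{c_i}(X^{i-1})$ for $1\le i\le d$.
About these cones, $\gamma$ makes $J=2d+k$ numbered \emph{claims}:
\begin{itemize}
\item claim $2i-1$, for $1\le i\le d$, is $z_{c_i}(X^{i-1})=z_i$;
\item claim $2i$, for $1\le i\le d$, is $\lo(X^i)=y_i$;
\item claim $2d+c$, for $1\le c\le k$, is that $X^d$ is alive and $c$-covered.
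\end{itemize}
We call $\gamma$ \emph{valid} for $w$ if all its claims are true.
In the example, $(1,3,3)(1,2,1)$ is valid exactly for the accepted words.

\begin{lemma}
\label{lem:cert}
\emph{(1)} $w\in\Lang(\A)$ if and only if some certificate is valid for $w$.
\emph{(2)} There are at most $(1+\sqrt{k})^{2n-2}$ certificates.
\end{lemma}

For an accepted word we contract as long as some color is not covered.
By Lemma~\ref{lem:props} the accepting run is never lost and both numbers decrease at every step.
A decreasing list is just a subset of $\{1,\dots,n-1\}$, which is why an NBA has at most $4^{n-1}$ certificates.

A claim can be false in two ways.
Claim $2i-1$ is \emph{too weak} if $z_{c_i}(X^{i-1})>z_i$, and claim $2i$ is \emph{too weak} if $\lo(X^i)<y_i$.
Every other false claim is \emph{too strong}.
The \emph{target} $R^j$ of claim $j$ is the cone that it speaks about:
\[
R^{2i-1}=X^{i-1},\qquad R^{2i}=X^i,\qquad R^{2d+c}=X^d .
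\]

\subsection{Successor Computation inside Rounds}

We replay $\gamma$ with two sets $Z\subseteq X$, in $J$ \emph{phases}, one for each claim.
The following table gives the color of each phase, its goal, the condition under which the goal is exceeded, and the pair with which the next phase begins.

\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|c|c|c}
phase & color & goal & exceeded & exit pair\\
\hline
$2i-1$ (grow) & $c_i$ & $|Z|\ge z_i$ & $|Z|>z_i$ & $(Z,\emptyset)$\\
$2i$ (shrink) & none & $|X|\le y_i$ & $|X|<y_i$ & $(X,\emptyset)$\\
$2d+c$ (check) & $c$ & $Z=X\ne\emptyset$ & never & $(X,\emptyset)$
\end{tabular}
\end{center}

For a phase $p$ with color $c$, let
\[
\move_p(X,Z,a)=\bigl(\delta(X,a),\ \delta(Z,a)\cup\delta_c(X,a)\bigr).
\]
In a shrink phase the term $\delta_c(X,a)$ is omitted.
Goals are always tested on the result of a move.

A \emph{$j$-round started at level $s$} begins in phase $1$ with the pair $(S_s,\emptyset)$ and reads $w[s]w[s+1]\cdots$.
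In phase $p$ it applies $\move_p$ to each letter.
If $p<j$ and the result meets the goal of phase $p$, it passes to phase $p+1$ with the exit pair.
It never leaves phase $j$.

A \emph{$j$-probe} is a sequence of pairs $(H_t,K_t)_{t\ge s}$ with $H_s\subseteq S_s$ and $K_s=\emptyset$ that evolves by $\move_j$ alone.
Its first sets form a cone $H$.
A round computes the target from scratch, whereas a probe tests claim $j$ on a guessed cone.

\begin{lemma}
\label{lem:rounds}
Suppose that claims $1,\dots,j-1$ of $\gamma$ are true for $w$.
Then there is a level $T$ such that the following hold for all $s\ge T$.
\begin{enumerate}
\item[(1)] The $j$-round started at $s$ reaches phase $j$. Its first set contains $R^j_t$ at every level $t\ge s$, and its first sets in phase $j$ form a cone equivalent to $R^j$.
\item[(2)] This round exceeds the goal in phase $j$ if and only if claim $j$ is too weak.
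\item[(3)] If claim $j$ is too strong, the $j$-probe started at $s$ with $H_s=R^j_s$ never meets the goal of phase $j$. Otherwise every $j$-probe with $H\approx R^j$ meets it.
\end{enumerate}
\end{lemma}

Suppose that a late round enters a grow phase with the right cone.
By Lemma~\ref{lem:contract}, the size $z_i$ is the largest possible, so once it is reached no relevant state is missing.
The set may still have surplus states, such as $q_3$ in the example.
In the shrink phase the size $y_i$ is the smallest possible, so once it is reached the surplus is gone.
The round therefore enters the next grow phase with the right cone again.
The details are in Appendix~\ref{app:rounds}.

\section{Complementation of NBAs to Intersections of SDBAs}
\label{sec:construction}

For every certificate $\gamma$ we now build an SDBA $\C_\gamma$ that accepts the words for which $\gamma$ is \emph{not} valid.
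It guesses the first false claim $j$ and the way in which it fails.
Lemma~\ref{lem:rounds} speaks only about late rounds, and an automaton cannot tell whether it is late.
We therefore require infinitely many successful rounds, so that some of them are certainly late.

\paragraph*{\bf Macrostates.}
There are three kinds:
\begin{itemize}
\item \emph{waiting} macrostates $S\subseteq Q$, among them the initial macrostate $\{\iota\}$;
\item \emph{weak} macrostates $(j,S,p,X,Z)$, with $1\le p\le j\le J$ and $Z\subseteq X\subseteq S\subseteq Q$;
\item \emph{strong} macrostates $(j,S,p,X,Z,H,K)$, where in addition $K\subseteq H\subseteq X$.
\end{itemize}
Here $(p,X,Z)$ is the state of the current $j$-round and $(H,K)$ is the state of a $j$-probe.

\paragraph*{\bf Transitions.}
Let $a$ be a letter and $S'=\delta(S,a)$.
The successors of the waiting macrostate $S$ are $S'$, $(j,S',1,S',\emptyset)$ and $(j,S',1,S',\emptyset,H,\emptyset)$, for all $1\le j\le J$ and $H\subseteq S'$.
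A weak or strong macrostate has at most one successor.
It has the same kind and the same $j$, and is computed as follows.
\begin{enumerate}
\item[(i)] Replace $S$ by $S'$ and $(X,Z)$ by $\move_p(X,Z,a)$. In a strong macrostate, also replace $(H,K)$ by $\move_j(H,K,a)$.
\item[(ii)] If $p<j$, test the goal of phase $p$. If it is met, replace $(X,Z)$ by the exit pair and increase $p$.
\item[(iii)] If instead $p=j$ held before the transition, test whether the round \emph{succeeds}. In a weak macrostate this means that $(X,Z)$ exceeds the goal of phase $j$. In a strong macrostate it means that $X=H$. On success, start a new round by setting $(p,X,Z)=(1,S',\emptyset)$.
\item[(iv)] A strong macrostate has no successor if now $(H,K)$ meets the goal of phase $j$, or if $H\not\subseteq X$.
\end{enumerate}

\paragraph*{\bf Acceptance.}
A transition is accepting if a round succeeds in step~(iii).
Since only waiting macrostates are nondeterministic, $\C_\gamma$ is an SDBA.

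In the example, $\gamma=(1,3,3)(1,2,1)$ is not valid for $b^\omega$, because claim $5$ is too strong.
The automaton $\C_\gamma$ accepts this word by choosing $j=5$ and $H=\{q_2\}$.
The set $K$ stays empty, and round after round arrives at $X=H$.

\begin{lemma}
\label{lem:component}
\emph{(1)} $\C_\gamma$ accepts $w$ if and only if $\gamma$ is not valid for $w$.
\emph{(2)} $\C_\gamma$ has at most $(2n+k-1)^2\,8^n$ macrostates.
\end{lemma}

A claim that is too weak is refuted by late rounds that exceed its goal.
A claim that is too strong is refuted by a probe that never meets its goal.
The rounds keep the probe honest: a late round can agree with $H$ only if $H$ is equivalent to the target.
Lemmas~\ref{lem:cert} and~\ref{lem:component} together give our main result.

\begin{theorem}
\label{thm:main}
Let $\A$ be an NGBA with $n$ states and $k$ colors. Then
\begin{enumerate}
\item[(1)] the SDBAs $\C_\gamma$, for all certificates $\gamma$, form a modular complement of $\A$;
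\item[(2)] there are at most $(1+\sqrt{k})^{2n-2}$ of them, each of size at most $(2n+k-1)^2\,8^n$.
\end{enumerate}
In particular, the complement of an $n$-state NBA is the intersection of at most $4^{n-1}$ SDBAs of size at most $4n^2\,8^n$, with total size at most $n^2\,32^n$.
\end{theorem}

Dually, reading each $\C_\gamma$ as a universal co-\buchi{} automaton expresses $\Lang(\A)$ as a union of such automata, with the same total size.

The number of colors enters the size of a component only polynomially.
Splitting an acceptance formula into disjuncts, as in~\cite{JJBK}, therefore extends the result to all acceptance conditions.
For comparison, a single automaton for the complement of a NELA can need doubly exponentially many states~\cite{SV}.

\begin{corollary}
\label{cor:el}
Every NELA with $n$ states and $k\ge1$ colors has a modular complement that consists of at most $2^k(1+\sqrt{k})^{4n}$ SDBAs, each of size at most $(4n+k)^2\,64^n$.
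\end{corollary}

\paragraph*{\bf Determinization after a delay.}
Rounds also recognize $\Lang(\A)$ directly.
Let $\D_\gamma$ be the deterministic \buchi{} automaton with states $(p,X,Z)$ that runs a round and leaves \emph{every} phase when its goal is met.
From phase $J$ it returns to phase $2d+1$, and these returns are its accepting transitions.
It has at most $(2n+k-2)\,3^n$ states.
We say that $\D_\gamma$ \emph{accepts $w$ from level $s$} if it accepts $w[s]w[s+1]\cdots$ from the state $(1,S_s,\emptyset)$.

\begin{corollary}
\label{cor:late}
If some $\D_\gamma$ accepts $w$ from some level, then $w\in\Lang(\A)$.
If $w\in\Lang(\A)$, then some $\D_\gamma$ accepts $w$ from all sufficiently large levels.
\end{corollary}

The usual semi-determinization~\cite{CY} guesses a level together with a set of states that suits it.
Here no set is guessed, and once the certificate is fixed it is only necessary to wait long enough.

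\section{Optimality}
\label{sec:lower}

It is not obvious that a modular complement must be exponential at all.
Each component may accept far more than the complement, and the product construction shows only that the \emph{product} of the sizes must be large.
The next theorem rules out further savings in the exponent, other than a constant factor.

\begin{theorem}
\label{thm:lower}
For every $n\ge2$ there is an NBA $\B_n$ with $n$ states such that every modular complement of $\B_n$ has a component with at least $2^{n-1}$ states.
Hence the worst-case total size of a smallest modular complement of an $n$-state NBA is $2^{\Theta(n)}$.
\end{theorem}

The automaton $\B_n$ tests whether pairs of sets intersect, as in the fooling-set argument for finite words~\cite{Birget}.
That argument makes a small component accept \emph{some} word of $\Lang(\B_n)$.
This is no contradiction yet, because another component may reject that word.
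We use the minimal ideal of a finite semigroup to find \emph{one} word of $\Lang(\B_n)$ that all small components must accept; see Appendix~\ref{app:lower}.

The number of components in Theorem~\ref{thm:main} cannot be bounded by a constant either.
The intersection of $m$ NBAs of size $N$ is accepted by an NBA of size $mN^m$.
By Michel's bound, $N=2^{O(n)}$ forces $m=\Omega(\log n)$.

\section{Related Work}
\label{sec:related}

The closest work is the SCC-based approach of~\cite{LTFVZ,HLLST}, which motivated our question.
It uses at most one component per SCC, and is single-exponential when every SCC is inherently weak or deterministic, building on~\cite{MH,Blahoudek}.
Emerson-Lei automata with restricted SCCs are treated in~\cite{Alexaj}, and general ones in~\cite{HLS}.
We make no assumption on the SCCs, and in exchange we use exponentially many components.

Our chain of contractions is close to the branch of oldest children in a Safra tree~\cite{Safra}.
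It can also be seen as a top-down counterpart of the layers that define the ranks of Kupferman and Vardi~\cite{KV}.
Those constructions store all layers at once, which causes the factor $\log n$.
We compute them one at a time.
The idea that an exact count certifies the completeness of a set, so that earlier sets can be forgotten, is the inductive counting of Immerman~\cite{Immerman} and Szelepcs\'enyi~\cite{Szelepcsenyi}.
In our setting the counts are upper and lower limits along an infinite word, so they cannot be computed in finite time.
We fix them in the certificate and let each component refute its own list.

Fisman and Lustig~\cite{FL} also classify words by a number, the width of their reduced split tree, and combine the resulting automata into one deterministic automaton.
Decompositions of automata on finite words into intersections were studied by Kupferman and Mosheiff~\cite{KM}.
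Berry, H\'eam and Jecker~\cite{BHJ} ask how such results extend to infinite words.

\section{Conclusion and Future Work}
\label{sec:conclusion}

When the result may be given as an intersection, complementing \buchi{} automata costs $2^{\Theta(n)}$ states, the same order of exponent as for finite words.
The factor $\log n$ appears only when the components are merged into one automaton.

Several questions remain.
The best base for the total size lies between $2$ and $32$, and the number of components needed for size $2^{O(n)}$ lies between $\Omega(\log n)$ and $4^{n-1}$.
We have also not settled whether the components can be made deterministic while keeping size $2^{O(n)}$.
The automata of Corollary~\ref{cor:late} do not achieve this, since a round that starts too early may wait forever in the wrong cone.
Finally, we have not implemented the construction.
The components can be generated one at a time, so it would be interesting to use them in an inclusion checker that adds $\C_\gamma$ only when it meets a spurious counterexample with certificate $\gamma$.

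\clearpage
\appendix

\section{Formal Proofs of the Theorems}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:contract}}
\label{app:contract}

By~\eqref{eq:mono}, the integer $\limsup_t|Z^s_t|$ does not increase with $s$.
Hence it has a constant value $z$ for all $s$ from some $s_0$ on.
Write $Z_t=Z^{s_0}_t$, and choose $s_1\ge s_0$ such that $|Z_t|\le z$ for all $t\ge s_1$.

Let $t\ge s\ge s_1$.
Then $Z^s_t\subseteq Z_t$, so $|Z^s_t|\le z$.
Equality holds for infinitely many $t$, because $z$ is the upper limit.
This proves (1) for any $T\ge s_1$.
It also shows that
\begin{equation}
\label{eq:max}
|Z^s_t|=z\quad\text{implies}\quad Z^s_t=Z_t .
\end{equation}

For $t\ge s_1$, let $W^t$ be the cone generated by $Z_t$ at level $t$.
Since $\delta(Z_t,w[t])\subseteq Z_{t+1}$, we have $W^t_u\subseteq W^{t'}_u$ whenever $t\le t'\le u$.
Hence $\lo(W^t)$ does not decrease with $t$.
It is at most $n$, so it is constant for all $t$ from some $t_0\ge s_1$ on.
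Let $Y=W^{t_0}$.
By Proposition~\ref{prop:count}, $W^t\approx Y$ for all $t\ge t_0$.

Choose $T\ge t_0$ such that $|Y_u|\ge\lo(Y)$ for all $u\ge T$.
If $t\ge s\ge T$ and $|Z^s_t|=z$, then by~\eqref{eq:max} the cone $W$ in (2) is $W^t$.
It contains $Y$ from level $t$ on and is equivalent to $Y$, which proves (2).
\qed

\subsection{Proof of Lemma~\ref{lem:props}}

Let $z$ and $T$ be as in Lemma~\ref{lem:contract}, and let $s\ge T$.
Choose $t$ with $|Z^s_t|=z$, and let $W$ be the cone generated by $Z^s_t$ at level $t$.
Since $Z^s$ is closed under successors, Lemma~\ref{lem:contract}(2) gives
\begin{equation}
\label{eq:chain}
Y_u\subseteq W_u\subseteq Z^s_u\subseteq X_u\qquad\text{for all } u\ge t .
\end{equation}

\subsubsection*{Statement (1).}
This follows from~\eqref{eq:chain} and $|Z^s_u|\le z$.

\subsubsection*{Statement (2).}
As $X$ is not $c$-covered, there is $s$ such that $Z^s_u\ne X_u$ for all $u>s$.
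By~\eqref{eq:mono} the same holds for every larger $s$, so we may assume $s\ge T$.
By~\eqref{eq:chain}, $|Y_u|\le|Z^s_u|\le|X_u|-1$ for all large $u$.
Taking upper limits gives $z<\hi(X)$, and taking lower limits gives $\lo(Y)<\lo(X)$.

\subsubsection*{Statement (3).}
Let $\rho$ be such a run, and choose $s\ge T$ with $\rho[s]\in X_s$.
The run sees color $c$ after level $s$, so $\rho[t]\in Z^s_t$ for all large $t$.
Choose such a $t$ with $|Z^s_t|=z$.
Then $\rho$ stays in the cone generated by $Z^s_t$, which is equivalent to $Y$.

\subsubsection*{Statement (4).}
Using the colors in cyclic order, choose levels $t_0<t_1<\cdots$ with the following property.
Every state of $X_{t_{i+1}}$ is reached from a state of $X_{t_i}$ by a path of the run DAG that sees color $(i\bmod k)+1$.
Fix one such predecessor for each state.
This gives an infinite, finitely branching forest with finitely many roots.
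By K\"onig's lemma it has an infinite branch.
The root of the branch lies in $S_{t_0}$, so the corresponding paths extend to a run over $w$.
This run sees every color infinitely often.
\qed

\subsection{Proof of Lemma~\ref{lem:cert}}

\subsubsection*{Statement (1): correctness.}
If $\gamma$ is valid, then $X^d$ is alive and covered for every color.
Hence $w\in\Lang(\A)$ by Lemma~\ref{lem:props}(4).

Conversely, let $\rho$ be an accepting run over $w$, and let $X^0=S$.
As long as $X^{i-1}$ fails to be covered for some color, let $c_i$ be such a color and put
\[
X^i=\Phi_{c_i}(X^{i-1}),\qquad z_i=z_{c_i}(X^{i-1}),\qquad y_i=\lo(X^i).
\]
By Lemma~\ref{lem:props}(3), $\rho$ eventually stays in each $X^i$.
So each $X^i$ is alive, and by Lemma~\ref{lem:props}(1) we have $z_i\ge\hi(X^i)\ge y_i\ge1$.
Put $z_0=y_0=n$.
By Lemma~\ref{lem:props}(1) and (2),
\[
z_i<\hi(X^{i-1})\le z_{i-1},\qquad y_i<\lo(X^{i-1})\le y_{i-1}.
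\]
The process therefore stops after $d\le n-1$ steps, and the resulting list is a certificate.
It is valid, because $X^d$ is alive and covered for every color.

\subsubsection*{Statement (2): complexity.}
A certificate of length $d$ is given by two $d$-element subsets of $\{1,\dots,n-1\}$ and $d$ colors.
The number of certificates is thus
\[
\sum_{d=0}^{n-1}\binom{n-1}{d}^2k^d\ \le\ \Biggl(\sum_{d=0}^{n-1}\binom{n-1}{d}k^{d/2}\Biggr)^{2}=(1+\sqrt{k})^{2n-2}.
\]
\qed

\subsection{Proof of Lemma~\ref{lem:rounds}}
\label{app:rounds}

Fix the cones $X^1,\dots,X^d$ by successive applications of Lemma~\ref{lem:contract}.
Choose $T$ at least as large as the levels supplied by these applications, and so large that for all $t\ge T$:
\begin{itemize}
\item $X^0_t\supseteq X^1_t\supseteq\dots\supseteq X^d_t$, which is possible by Lemma~\ref{lem:props}(1);
\item $|X^i_t|\ge\lo(X^i)$ for every $i$;
\item if $X^d$ is not alive, then $X^d_t=\emptyset$;
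\item if $X^d$ is not $c$-covered, then its sets $Z^t_u$ for color $c$ differ from $X^d_u$ for all $u>t$.
\end{itemize}
In particular, $R^p_t\supseteq R^j_t$ for $p\le j$ and $t\ge T$.

\subsubsection*{Statements (1) and (2).}
Consider the $j$-round started at a level $s\ge T$.
We show by induction on $p\le j$ that it reaches phase $p$, and that at the level $r$ where it enters this phase:
\begin{itemize}
\item for a grow or check phase, its pair is $(R^p_r,\emptyset)$;
\item for a shrink phase, its first set generates a cone $W\approx R^p$ with $R^p_u\subseteq W_u$ for all $u\ge r$.
\end{itemize}
This holds for $p=1$, since $R^1=X^0=S$.
Assume that it holds for $p$, and distinguish the three kinds of phases.

Let $p=2i-1$.
During this phase the pair at level $t$ is $(X^{i-1}_t,Z^r_t)$, where $Z^r$ is taken for the cone $X^{i-1}$ and the color $c_i$.
By Lemma~\ref{lem:contract}(1), the sizes $|Z^r_t|$ never exceed $z=z_{c_i}(X^{i-1})$, and they equal $z$ infinitely often.
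If $p=j$, the goal is therefore exceeded exactly when $z>z_i$.
If $p<j$, then $z=z_i$, so the goal is met at some level $t$, and there $|Z^r_t|=z$.
By Lemma~\ref{lem:contract}(2), the exit pair satisfies the induction claim for phase $2i$.

Let $p=2i$ and $y=\lo(X^i)$.
The first set at level $u$ is $W_u\supseteq X^i_u$, and $|X^i_u|\ge y$.
Since $W\approx X^i$, we have $|W_u|=y$ infinitely often.
If $p=j$, the goal is therefore exceeded exactly when $y<y_i$.
If $p<j$, then $y=y_i$, so the goal is met at some level $u$.
There $|W_u|\le y\le|X^i_u|$, which forces $W_u=X^i_u$.
Since $R^{2i+1}=X^i$, this is the induction claim for phase $2i+1$.

Let $p=2d+c$.
The first sets are those of $X^d$.
The goal is never exceeded, and claim $p$ is never too weak.
If $p<j$, then $X^d$ is alive and $c$-covered, so the goal is met and the exit pair is as required.

The three cases prove (2).
They also show that in each phase $p$ the first sets contain those of $R^p$, and hence those of $R^j$, and that in phase $j$ they form a cone equivalent to $R^j$.
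This proves (1).

\subsubsection*{Statement (3).}
Suppose that claim $j$ is too strong, and start the probe at $s\ge T$ with $H_s=R^j_s$.
If $j=2i-1$, then $K_t=Z^s_t$, so $|K_t|\le z_{c_i}(X^{i-1})<z_i$.
If $j=2i$, then $|H_t|\ge\lo(X^i)>y_i$.
If $j=2d+c$, then by the choice of $T$ either $H_t=\emptyset$ for all $t\ge s$, or $K_t\ne H_t$ for all $t>s$.
In no case is the goal met.

Now suppose that claim $j$ is true or too weak, and take any $j$-probe with $H\approx R^j$.
Choose $r\ge T$ with $H_r=R^j_r$.
If $j=2i$, then $|H_u|=\lo(X^i)\le y_i$ for infinitely many $u$.
Otherwise, let $Z^r$ be taken for the cone $R^j$ and the color of phase $j$.
The sets $K_u$ and $Z^r_u$ obey the same monotone recurrence, and $Z^r_r=\emptyset$.
Hence $Z^r_u\subseteq K_u\subseteq H_u$ for all $u\ge r$.
If $j=2i-1$, then $|K_u|\ge z_{c_i}(X^{i-1})\ge z_i$ for infinitely many $u$.
If $j=2d+c$, then $X^d$ is alive and $c$-covered, so $K_u=H_u\ne\emptyset$ for some $u>r$.
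In every case the goal is met.
\qed

\subsection{Proof of Lemma~\ref{lem:component} and Theorem~\ref{thm:main}}

\subsubsection*{Statement (1): correctness.}
In a run of $\C_\gamma$ over $w$, the set $S$ at level $t$ is $S_t$.
Once the run has left the waiting macrostates, it performs consecutive $j$-rounds, each of them until it succeeds.
In strong macrostates it also performs a single $j$-probe.

Suppose that $\gamma$ is not valid for $w$.
Let $j$ be its first false claim, and let $T$ be given by Lemma~\ref{lem:rounds}.
Consider a run that leaves the waiting macrostates at a level $s\ge\max(T,1)$ with this $j$.
All its rounds start at levels that are at least $T$.
\begin{itemize}
\item If claim $j$ is too weak, the run enters a weak macrostate. By Lemma~\ref{lem:rounds}(1) and (2), every round reaches phase $j$ and succeeds.
\item If claim $j$ is too strong, the run enters the strong macrostate with $H=R^j_s$. Step~(iv) never blocks it: the probe never meets the goal by Lemma~\ref{lem:rounds}(3), and $H\subseteq X$ always holds by Lemma~\ref{lem:rounds}(1). By the same statement, every round reaches phase $j$ and eventually has $X=H$, so it succeeds.
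\end{itemize}
In both cases the run takes infinitely many accepting transitions.

Now suppose that $\gamma$ is valid for $w$ and that $\C_\gamma$ has an accepting run, with some value $j$.
All claims are true, so Lemma~\ref{lem:rounds} applies to $j$ and gives a level $T$.
The run contains infinitely many successful rounds, so one of them starts at a level $s\ge T$.
\begin{itemize}
\item In weak macrostates, this round exceeds the goal in phase $j$. By Lemma~\ref{lem:rounds}(2), claim $j$ is too weak, a contradiction.
\item In strong macrostates, this round has $X=H$ at some level in phase $j$. If it were continued, its first sets would form a cone equivalent to $R^j$, by Lemma~\ref{lem:rounds}(1). Hence $H\approx R^j$. By Lemma~\ref{lem:rounds}(3), the probe meets the goal of phase $j$. Then step~(iv) blocks the run, a contradiction.
\end{itemize}

\subsubsection*{Statement (2): complexity.}
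There are $2^n$ waiting macrostates and $J(J+1)/2$ pairs $(j,p)$.
In a weak macrostate, the chain $Z\subseteq X\subseteq S$ leaves four possibilities for each state of $\A$.
In a strong macrostate, a state is outside $S$, or in $S\setminus X$, or in $X$.
In the last case there are two possibilities with respect to $Z$ and three with respect to $K\subseteq H$, which makes eight in total.
The number of macrostates is thus at most
\[
2^n+\tfrac12J(J+1)\,(4^n+8^n)\ \le\ (J+1)^2\,8^n ,
\]
and $J+1=2d+k+1\le 2n+k-1$.

\subsubsection*{Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:cert}(1), a word lies outside $\Lang(\A)$ exactly when no certificate is valid for it.
By Statement~(1), this holds exactly when every $\C_\gamma$ accepts it.
The bounds are those of Lemma~\ref{lem:cert}(2) and Statement~(2).
\qed

\subsection{Proof of Corollary~\ref{cor:el}}

For each set $M\subseteq\Gamma$ of colors that satisfies $\Acc$, we define an NGBA $\A_M$ with two copies of $Q$.
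The first copy contains the initial state and all transitions of $\A$, without colors.
Each of these transitions may also lead into the second copy.
The second copy contains the transitions whose colors all lie in $M$, and they keep their colors.
The automaton requires every color of $M$ infinitely often.
If $M=\emptyset$, we instead give one fresh color to all transitions of the second copy and require that color.

Then $\A_M$ accepts $w$ exactly when $\A$ has a run over $w$ whose set of recurring colors is $M$.
So $\Lang(\A)$ is the union of the languages $\Lang(\A_M)$, and the union of modular complements of the $\A_M$ is a modular complement of $\A$.
There are at most $2^k$ automata $\A_M$, each with $2n$ states and at most $k$ colors.
The bounds follow from Theorem~\ref{thm:main}.
\qed

\subsection{Proof of Corollary~\ref{cor:late}}

Suppose that $\D_\gamma$ accepts $w$ from level $s$.
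Its first set is always contained in the current level of the run DAG.
After it first enters phase $2d+1$, its first sets form a cone $X$.
For every color $c$, the phase $2d+c$ is entered at arbitrarily large levels, each time with $Z=\emptyset$, and is left with $Z=X\ne\emptyset$.
So $X$ is alive and covered for every color, and $w\in\Lang(\A)$ by Lemma~\ref{lem:props}(4).

Conversely, let $w\in\Lang(\A)$ and let $\gamma$ be valid for $w$.
By Lemma~\ref{lem:rounds}(1) with $j=2d+1$, from every sufficiently large level $\D_\gamma$ reaches phase $2d+1$ with a cone equivalent to $X^d$.
This cone is alive and covered for every color.
Hence every check phase ends, and $\D_\gamma$ accepts.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\subsubsection*{The automaton.}
Let $P$ be a set of $n-1$ states.
The NBA $\B_n$ has the states $\{\iota\}\cup P$ and two letters $\mathsf{out}_U$ and $\mathsf{in}_U$ for every $U\subseteq P$.
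Its transitions are $(\iota,\mathsf{out}_U,q)$ and $(q,\mathsf{in}_U,\iota)$ for $q\in U$, and all of them are accepting.
A \emph{block} is a word $\mathsf{out}_U\,\mathsf{in}_V$.
It is \emph{passable} if $U\cap V\ne\emptyset$.
An infinite sequence of blocks is in $\Lang(\B_n)$ exactly when all its blocks are passable.

\subsubsection*{Profiles.}
Let $\C_1,\dots,\C_m$ be a modular complement of $\B_n$.
The \emph{profile} $[u]$ of a nonempty finite word $u$ is the set of all $(i,p,M,q)$ such that $\C_i$ has a path from $p$ to $q$, labelled by $u$, whose set of colors is $M$.
The profile of a concatenation is determined by the profiles of its two parts, so the profiles form a finite semigroup.

Suppose that two infinite words have factorizations with the same sequence of profiles.
Then each $\C_i$ accepts both words or neither.
Indeed, we can replace the segments of a run one by one without changing their endpoints or their sets of colors.

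Let $\mathcal{S}$ be the subsemigroup of profiles of nonempty sequences of passable blocks.
We use a standard fact: every finite nonempty semigroup $\mathcal{S}$ has an idempotent $e$ in its minimal ideal, and then $e\mathcal{S}e$ is a group with identity $e$ (see, e.g.,~\cite{RS}).
Let $v$ be a sequence of passable blocks with $[v]=e$.
Since $v^\omega\in\Lang(\B_n)$, some component $\C$ rejects $v^\omega$.

\subsubsection*{Absorbing a passable block.}
We claim that $\C$ rejects $v\,x\,v^\omega$ for every passable block $x$.
The profile $h=[vxv]$ lies in the group $e\mathcal{S}e$.
Let $v'$ be a word whose profile is the inverse of $h$.
The two factorizations
\[
(vxv)\,(v)\,(v)\cdots\qquad\text{and}\qquad (vxv)\,(v'vxv)\,(v'vxv)\cdots
\]
both have the profile sequence $h,e,e,\dots$.
The second word can also be factorized as $(vxvv')(vxvv')\cdots$.
This factorization has the profile sequence $e,e,\dots$, as does $(v)(v)\cdots$.
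So $\C$ treats $v\,x\,v^\omega$ and $v^\omega$ alike, which proves the claim.

\subsubsection*{Counting states.}
For $U\subseteq P$, the word $v\,\mathsf{out}_U\,\mathsf{in}_{P\setminus U}\,v^\omega$ is not in $\Lang(\B_n)$, so $\C$ accepts it.
Fix an accepting run, and let $r_U$ be its state after the prefix $v\,\mathsf{out}_U$.
Suppose that $r_U=r_V$ with $U\ne V$, where without loss of generality $U\not\subseteq V$.
Follow the run for $U$ up to this state and the run for $V$ afterwards.
This is an accepting run of $\C$ over $v\,\mathsf{out}_U\,\mathsf{in}_{P\setminus V}\,v^\omega$.
The block $\mathsf{out}_U\,\mathsf{in}_{P\setminus V}$ is passable, which contradicts the claim.

Hence the $2^{n-1}$ states $r_U$ of $\C$ are distinct.
Together with Theorem~\ref{thm:main}, this gives the bound $2^{\Theta(n)}$.
\qed

\end{document}
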